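\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Spr}{\mathsf{Spr}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Perv}{\operatorname{Perv}_{\mathrm{sympl}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
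\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Springer theory for arbitrary symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins showed that the symplectic Galois group of a conical symplectic resolution acts on its Springer sheaf. We show that neither the conical action nor the resolution is needed. For any projective crepant partial resolution $\pi\colon Y\to X$ of a quasiprojective symplectic variety, a relative symplectic Galois group acts canonically on $\pi_*\IC_Y$ and on the ring $\pi_*\Z_Y$. It also acts on the category of perverse sheaves on $Y$ that are smooth along the symplectic leaves, leaving $\pi_*$ invariant. For a $\Q$-factorial terminalisation this is the full symplectic Galois group, and it acts faithfully on the Springer sheaf unless the coefficients have characteristic $2$ and $X$ has a leaf of transverse type $E_8$. That exception does occur.
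\end{abstract}

\maketitle

\section{Introduction}

A normal quasiprojective variety $X$ is {\em symplectic} if its smooth locus carries a symplectic form $\omega$ that extends to a regular $2$-form on a resolution \cite{Be}. A {\em crepant partial resolution} of $X$ is a projective birational crepant morphism $\pi\colon Y\to X$ with $Y$ normal. Among these there is always a {\em $\Q$-factorial terminalisation}, although there is often no smooth one.

The basic example is the Springer resolution of a nilpotent cone, whose fibres carry representations of the Weyl group in their cohomology \cite{Sp}. For general $X$, the work of Markman \cite{M} and Namikawa \cite{Na2} provides a substitute for the Weyl group. This is the {\em symplectic Galois group} $W$, a reflection group read off from the singularities of $X$ in codimension two.

McGerty and Nevins \cite[Theorem 1.1]{MN} developed Springer theory for $W$ under two hypotheses: $X$ is affine and conical, and $Y$ is smooth. The first excludes projective symplectic varieties and typical character varieties. The second excludes most quotient singularities and many nilpotent orbit closures.

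In this paper we remove both hypotheses. We also allow $Y$ to be any crepant partial resolution, and we replace the constant sheaf by any sheaf that is smooth along the symplectic leaves. This extends to all symplectic varieties the setting of Lusztig's generalised Springer theory \cite{Lu}.

\medskip

To state the results, let $W_Y$ be the group of automorphisms of $\Pic(Y)_\Q$ induced by elements of $W$ (Definition \ref{def:relative}). If $Y$ is a $\Q$-factorial terminalisation then $W_Y=W$. Fix a coefficient field $k$. Let $D(Y)$ be the bounded derived category of complexes constructible with respect to the symplectic leaves, and let $\Perv(Y)$ be its category of perverse sheaves. The {\em Springer sheaf} is
\[
\Spr:=\pi_*\IC_Y .
\]

\begin{theorem}[Section \ref{sec:canonical}]\label{thm:A}
Let $\pi\colon Y\to X$ be any crepant partial resolution of any symplectic variety.
\begin{enumerate}
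\item The functor $\pi_*$ restricts to an exact and faithful functor $\Perv(Y)\to\Perv(X)$. In particular $\Spr$ is perverse. It is semisimple if $\chr k=0$.
\item Each $w\in W_Y$ determines canonically an autoequivalence $T_w$ of $D(Y)$ and an isomorphism $\beta_w\colon\pi_*\to\pi_*T_w$. These define an action of $W_Y$ on the category $\Perv(Y)$ for which $\pi_*$ is invariant. If $K\in\Perv(Y)$ has $\End(K)=k$, then a twisted group algebra of the stabiliser of $K$ acts on $\pi_*K$.
\item The group $W_Y$ acts on $\Spr$, and it acts on $\pi_*\Z_Y$ by ring automorphisms. Hence it acts on $IH^*(Y,k)$ and on the rings $H^*(\pi^{-1}(x),\Z)$, $x\in X$, and there is an adjunction
\[
(-\otimes_{k[W_Y]}\Spr)\colon k[W_Y]\text{-}\mathrm{mod}\rightleftarrows\Perv(X)\colon\Hom(\Spr,-).
\]
\item If $Y,Y'$ are $\Q$-factorial terminalisations, there is an equivalence $D(Y)\simeq D(Y')$ compatible with the direct images to $X$ and with the pairs $(T_w,\beta_w)$. The objects $\Spr$ and $\pi_*\Z_Y$, with their $W$-actions, depend only on $X$.
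\item For a conical symplectic resolution, the action on $\Spr$ is that of \cite{MN}.
\end{enumerate}
\end{theorem}

The descriptions of the action by intermediate extension and by nearby cycles also survive. We state them for affine $X$. This is no restriction, since every symplectic variety is the base of a bundle of affine spaces whose total space is affine and symplectic (Lemma \ref{lem:Jouanolou}).

\begin{theorem}[Proposition \ref{prop:alg}, Section \ref{sec:HC}]\label{thm:B}
Suppose that $X$ is affine. Then $\pi$ is the special fibre of a Grothendieck--Springer family of varieties (Definition \ref{def:GS})
\begin{equation}\label{eq:square}
\begin{CD}
\cY @>{\theta_Y}>> B\\
@V{\tilde\pi}VV @VV{q}V\\
\cX @>{\theta_X}>> B/W_Y ,
\end{CD}
\end{equation}
where $B$ is a faithful representation of $W_Y$, with the following properties. Put $d=\dim B$ and $\HC:=\tilde\pi_*\IC_\cY$, and let $i\colon X\hookrightarrow\cX$ be the inclusion.
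\begin{enumerate}
\item $\HC$ is the intersection complex of the local system given by the regular representation of $W_Y$, and $k[W_Y]\cong\End(\HC)$.
\item There is a $W_Y$-equivariant isomorphism $i^*\HC[-d]\cong\Spr$.
\item The nearby cycles sheaf of $\IC_\cX[-d]$ is isomorphic to $\Spr$. Its monodromy factors through $W_Y$ and is the action of Theorem \ref{thm:A}.
\end{enumerate}
\end{theorem}

Faithfulness depends on the coefficients.

\begin{theorem}[Section \ref{sec:faithful}]\label{thm:C}
\mbox{}
\begin{enumerate}
\item For every $Y$, the group $W_Y$ acts faithfully on $\pi_*k_Y$ if $\chr k\ne2$, and on $\Spr$ if $\chr k=0$.
\item If $Y$ is a $\Q$-factorial terminalisation, then $W$ acts faithfully on $\Spr$ and on $\pi_*k_Y$, unless $\chr k=2$ and $X$ has a codimension two leaf of type $E_8$. In that case the kernels lie in the product of the centres $\{\pm1\}$ of the $E_8$ factors of $W$.
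\item For the minimal resolution of the $E_8$ surface singularity and $\chr k=2$, the kernel is $\{\pm1\}$.
\end{enumerate}
\end{theorem}

\noindent
Thus the faithfulness assertion in Theorem 1.1(5) of \cite{MN}, made there for all $k$, requires this one exception.

We comment on related work and on the origin of the methods. San Miguel Malaney \cite{SM} carried parts of \cite{MN} over to partial resolutions, still assuming that $X$ is conical and has a symplectic resolution. His group is a parabolic subgroup of $W$ acting trivially on $\Pic(Y)_\Q$, and is different from $W_Y$. For nilpotent cones, actions of relative Weyl groups are studied in \cite{Lu,CR}. Symplectic singularities are now known to be formally conical \cite{XZG}. We do not use this: $\Q$-factoriality need not survive completion, and morphisms in the derived category do not glue.

Our starting point is Kaledin's twistor deformation \cite{Ka1}, which Namikawa \cite{Na0} extended to terminal singularities. Its symmetry is obtained by adapting \cite{Na2}. As noted in \cite{Na0}, the difficulty without a conical action is that this deformation is only formal. We use Popescu's theorem \cite{Po} to approximate it, together with its symmetry and its local triviality, by families of finite type. We do not claim that these families are Poisson. The construction of the action from a family follows the monodromy constructions of Slodowy \cite{Sl}, Rossmann \cite{Ro}, Grinberg \cite{Gr} and \cite{MN}, carried out here for categories of sheaves.

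\begin{convention}
Schemes are over $\C$ and varieties are irreducible. Constructible sheaves are taken in the analytic topology, and functors between them are derived. In statements not involving perverse sheaves we also allow $k=\Z$.
\end{convention}

\section{Symplectic Varieties and Their Galois Groups}

\subsection{Leaves and Partial Resolutions}
Let $\pi\colon Y\to X$ be a crepant partial resolution of a symplectic variety. Then $Y$ is symplectic and $\pi$ is Poisson. Both varieties have rational Gorenstein singularities \cite{Be}, so $R\pi_*\cO_Y=\cO_X$. The map $\pi$ is an isomorphism over $X^\reg$.

Any reduced complex space $Z$ is stratified by iterating the passage to the singular locus, and this stratification is compatible with smooth pull-back. We write $D(Z)$ for the category of bounded complexes whose cohomology sheaves are locally constant on the strata, with finitely generated stalks. For a symplectic variety the strata are the symplectic leaves \cite{Ka2}, so this agrees with the notation above.

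We use the following fact repeatedly \cite[\S2.7]{KS}. If $p$ is a fibre bundle with fibre $\mathbb R^m$, then $p^*$ is fully faithful, and its image consists of the complexes whose cohomology sheaves are locally constant along the fibres.

\begin{lemma}\label{lem:product}
Near a point $x$ of a leaf $\Sigma\subset X$, the map $\pi$ is analytically the product of its restriction to a transverse slice with the identity of a ball in $\Sigma$. In particular $\pi_*D(Y)\subset D(X)$.
\end{lemma}
\begin{proof}
Choose Hamiltonian vector fields giving a basis of $T_x\Sigma$. Their flows identify a neighbourhood of $x$ with the product of a slice and a ball. The vector fields lift to $Y$, and so do their flows, because $\pi$ is proper.
\end{proof}

The same lemma, applied to the identity of $Y$, shows that $\IC_Y\in D(Y)$.

\subsection{The Relative Symplectic Galois Group}\label{sec:group}
Let $U\subset X$ be the complement of the leaves of codimension at least $4$. It has transverse Kleinian singularities, and we let $\tilde U\to U$ be its minimal resolution. Every $\Q$-factorial terminalisation of $X$ restricts to $\tilde U$ over $U$, and the complement of $\tilde U$ in it has codimension at least $2$ (see \cite[\S5]{Na1} and \cite[Lemma 2.9]{Ka2}). By \cite[Corollary 1.4.3]{BCHM}, $Y$ is dominated by such a terminalisation. So we have a Poisson morphism $\tilde U\to Y$ and an inclusion
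\[
\Pic(Y)_\Q\subset\mathsf P:=\Pic(\tilde U)_\Q .
\]
This is an equality if $Y$ is itself a $\Q$-factorial terminalisation.

Let $x$ lie on a leaf $\Sigma$ of codimension two. The second homology and cohomology of the fibre of $\tilde U$ over $x$ are the root and weight lattices $Q_x\subset P_x$ of an $ADE$ root system, with Weyl group $W'_x$. Let $W_\Sigma\subset W'_x$ be the centraliser of the monodromy of $\pi_1(\Sigma,x)$. Following \cite{M,Na2}, put
\[
W=\prod_\Sigma W_\Sigma ,
\]
and write $w_x\in W'_x$ for the component of $w\in W$.

Let $r_x\colon\mathsf P\to P_x\otimes\Q$ be restriction, and let $\mathsf E\subset\mathsf P$ be the span of the exceptional divisors. An exceptional prime divisor over $\Sigma$ restricts to the sum of a monodromy orbit of simple roots. Hence the maps $r_x$, one for each $\Sigma$, identify $\mathsf E$ with $\bigoplus_\Sigma(P_x\otimes\Q)^{\pi_1(\Sigma)}$, and $\mathsf P=\mathsf E\oplus\bigcap_x\ker r_x$. Let $W$ act on the first summand through this identification and trivially on the second. The action is faithful, and
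\begin{equation}\label{eq:action}
r_x(wL)=w_x\,r_x(L),\qquad wL-L\in\mathsf E\qquad(L\in\mathsf P).
\end{equation}

\begin{definition}\label{def:relative}
The {\em relative symplectic Galois group} $W_Y$ is the stabiliser in $W$ of the subspace $\Pic(Y)_\Q\subset\mathsf P$, modulo the elements that fix this subspace pointwise.
\end{definition}

\subsection{Reduction to the Affine Case}
The following is a symplectic form of Jouanolou's trick \cite{J}.

\begin{lemma}\label{lem:Jouanolou}
There are a smooth symplectic variety $Z$ and an affine open subset $X^\sharp\subset X\times Z$ such that $u\colon X^\sharp\to X$ is Zariski locally trivial with affine spaces as fibres.
\end{lemma}
\begin{proof}
Sections of a high power of an ample bundle give an affine morphism $X\to\mathbb P^m$. The complement of the incidence divisor in $\mathbb P^m\times\check{\mathbb P}^m$ is affine, and is an $\mathbb A^m$-bundle over $\mathbb P^m$. Take $Z=T^*\check{\mathbb P}^m$, and let $X^\sharp$ be the preimage of this complement under the affine morphism $X\times Z\to\mathbb P^m\times\check{\mathbb P}^m$.
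\end{proof}

Put $Y^\sharp=Y\times_XX^\sharp$. Pull-back along $u$ preserves the leaves, their fundamental groups, and the Picard groups of normal varieties. So it preserves $W$, $\mathsf P$ and $W_Y$. It also gives equivalences $D(X)\simeq D(X^\sharp)$ and $D(Y)\simeq D(Y^\sharp)$. These commute with direct image and tensor product and, up to a shift, preserve perverse sheaves.

\section{Deformation Theory Without a Conical Action}

In this section $X=\Spec A$ is affine, so that $H^j(Y,\cO_Y)=0$ for $j>0$. Write $G=W_Y$. Choose a finite-dimensional $G$-stable subspace $N\subset\Pic(Y)_\Q$ which contains an ample class and on which $G$ acts faithfully. Put $B=N\otimes\C$. Let $L_1,\dots,L_d$ be line bundles forming a basis of $N$, let $t_1,\dots,t_d$ be the dual coordinates on $B$, and let $\fm=(t_1,\dots,t_d)$.

\subsection{The Twistor Deformation and Its Period}
We need the twistor deformation of \cite{Ka1,Na0} for an arbitrary $Y$, so we construct it directly. Consider the Zariski sheaf
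\[
\mathfrak L=\cO_Y\oplus(\cO_Y^\times\otimes_\Z\C),
\]
whose sections we write as $f+\sum c_j\log g_j$. The rule $\{\log g,-\}=g^{-1}\{g,-\}$ makes it a sheaf of Lie algebras with $[\mathfrak L,\mathfrak L]\subset\cO_Y$. It acts on $\cO_Y$ by the Poisson derivations $\xi_h=\{h,-\}$.

Let $g^i_{ab}$ be transition functions for $L_i$ on an affine cover $\{Y_a\}$. There are sections
\[
h_{ab}=\sum_it_i\log g^i_{ab}+f_{ab},\qquad f_{ab}\in\fm^2\cO(Y_{ab})[[t]],
\]
with $h_{ab}*h_{bc}=h_{ac}$, where $*$ is the Campbell--Hausdorff product. Indeed, if this equation holds modulo $\fm^j$, the error in degree $j$ is a \v Cech $2$-cocycle with values in $\cO_Y$, and it can be removed because $H^2(Y,\cO_Y)=0$. In the same way, $H^1(Y,\cO_Y)=0$ shows that the cocycle $(h_{ab})$ is determined up to equivalence by the tensor $\sum L_i\otimes t_i$.

Gluing the trivial deformations of the $Y_a$ by $\exp\xi_{h_{ab}}$ gives a locally trivial formal Poisson deformation $\mathfrak Y$ of $Y$ over $\C[[t]]$. Since $H^1(Y,\cO_Y)=0$, the algebra $\hat A=H^0(\mathfrak Y,\cO)$ is a flat, $\fm$-adically complete Poisson deformation of $A$. Line bundles on $Y$ extend uniquely to $\mathfrak Y$. By Grothendieck's existence theorem, $\mathfrak Y$ is the completion of a projective scheme
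\[
\hat\Pi\colon\hat\cY\to\Spec\hat A,\qquad\text{with } H^0(\hat\cY,\cO)=\hat A .
\]

Let $M\to Y$ be either the morphism $\tilde U\to Y$ or the functorial resolution of $Y$. The vector fields $\xi_h$ lift to $M$. In the first case this holds because the morphism is Poisson. In the second, all local vector fields lift, and their lifts are tangent to the exceptional divisors \cite[\S4]{GKK}. The lifts preserve the pull-back of $\omega$. Thus the same cocycle defines a smooth formal deformation $\mathfrak M\to\mathfrak Y$ of $M$, with a closed relative $2$-form $\Omega$.

\begin{lemma}\label{lem:period}
In $H^2(M,\C)[[t]]$ we have $[\Omega]=[\omega]+\kappa\sum t_i\,c_1(L_i)$, where $\kappa=\pm2\pi\sqrt{-1}$ is a universal constant.
\end{lemma}
\begin{proof}
We use prequantisation, with the sign convention $\iota_{\xi_h}\omega=-dh$. Refine the cover to a fine analytic cover $\{V_a\}$ of $M$, and choose branches of the logarithms. Write $\omega=d\lambda_a$ on $V_a$ and $\lambda_a-\lambda_b=dF_{ab}$. On $V_a\times\C$ put $\vartheta_a=dz+\lambda_a$.

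The vector field
\[
\hat h=\xi_h+\big(h-\lambda_a(\xi_h)\big)\partial_z
\]
preserves $\vartheta_a$. The map $h\mapsto\hat h$ is a Lie homomorphism sending constants to translations, and it commutes with the shifts of $z$ by $F_{ab}$ that identify the forms $\vartheta_a$. Compose these shifts with $\exp\hat h_{ab}$. We obtain lifts of the gluing maps of $\mathfrak M$ that respect the forms $\vartheta_a$.

Since $d\vartheta_a=\Omega$, the failure of these lifts to form a cocycle is translation by a \v Cech representative of $[\Omega]$. Up to signs, this failure is the sum of two terms. One is $F_{ab}+F_{bc}-F_{ac}$, which represents $[\omega]$. The other is
\[
h_{ab}*h_{bc}*(-h_{ac})=\sum_it_i\big(\log g^i_{ab}+\log g^i_{bc}-\log g^i_{ac}\big),
\]
which represents $2\pi\sqrt{-1}\sum t_i\,c_1(L_i)$.
\end{proof}

\subsection{The Discriminant}
For terminalisations of conical varieties the next statement is due to Namikawa \cite{Na3}. The use of the period to exclude curves goes back to \cite{Ka1}.

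\begin{prop}\label{prop:disc}
There is a finite union $\mathcal D\subset B$ of rational hyperplanes, none containing an ample class, such that $\hat\Pi$ is an isomorphism over $B\smallsetminus\mathcal D$.
\end{prop}
\begin{proof}
Take for $M$ the functorial resolution. Its exceptional divisors deform, so an ample bundle extends to $\mathfrak M$. Hence $\mathfrak M\to\mathfrak Y$ algebraises to a projective surjection $\hat{\mathcal M}\to\hat\cY$.

Since $H^0(\hat\cY,\cO)=\hat A$, the map $\hat\Pi$ is an isomorphism outside the closed set over which its fibres have positive dimension. Let $Z$ be an irreducible component of that set. Over a dense open subset $Z^\circ\subset Z$ there is a flat family of projective curves in $\hat{\mathcal M}$ that are not contracted in $\hat\cY$. The degrees of the $L_i$ on these curves define a linear form $\ell=\sum\deg(L_i)\,t_i$, which is positive on ample classes. It suffices to prove that $\ell$ vanishes on $Z$.

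Suppose not, and shrink $Z^\circ$ so that $\ell$ is invertible on it. A closed point of $Z$ lies in $X$, so curve selection gives an arc $\Spec\C[[s]]\to Z$ through it with generic point in $Z^\circ$. After a finite extension of $\C[[s]]$, some geometrically irreducible component of the curve over this generic point still has $\sum\deg(L_i)\,t_i(s)\neq0$. After a further extension, semistable reduction gives a nodal curve $\Gamma$ over $\C[[s]]$, mapping to $\hat{\mathcal M}$, whose generic fibre is the normalisation of that component.

Let $K_\Gamma$ be the relative dualising sheaf. The map $d\colon H^1(\cO_\Gamma)\to H^1(K_\Gamma)=\C[[s]]$ is zero, and the $d\log$ class of a line bundle has trace equal to its degree. Both facts may be checked on the generic fibre. For $R=\C[s]/(s^j)$ we therefore get an $R$-linear map
\[
\tau\colon H^2(M,R)\to H^2(\Gamma_0,R)\to\mathbb H^2(\cO_{\Gamma_R}\to K_{\Gamma_R})\xrightarrow{\ \mathrm{tr}\ }R ,
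\]
and $\tau(\kappa\,c_1(L_i))=\deg L_i$ up to a universal sign.

The map $\tau$ kills $[\omega]$, whose restriction to $\Gamma_0$ is zero. It also kills $[\Omega]$, because the map from the relative de Rham complex of $M_R$ to $\cO_{\Gamma_R}\to K_{\Gamma_R}$ is zero on $2$-forms. Lemma \ref{lem:period} now gives $\sum\deg(L_i)\,t_i(s)\equiv0$ modulo $s^j$ for every $j$, a contradiction.
\end{proof}

\subsection{Symmetry of the Twistor Deformation}
We use the following local results of Namikawa (\cite[Lemma 1.3, Propositions 3.1 and 3.2]{Na1}, recalled in \cite[\S1]{Na2}). Let $x$ lie on a codimension two leaf, and put $\mathfrak h_x=P_x\otimes\C$.
\begin{itemize}
\item The analytic Poisson germ $(X,x)$ is the product of a Kleinian singularity and a symplectic vector space.
\item Its Poisson deformations, and those of its minimal resolution, are prorepresented by the completions of $\mathfrak h_x/W'_x$ and $\mathfrak h_x$ respectively.
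\item Deformations of the resolution are classified by their periods, and contraction induces the quotient map $\mathfrak h_x\to\mathfrak h_x/W_x'$.
\end{itemize}

A Poisson deformation of $X$ over an Artin local $\C$-algebra $R$ thus has the following {\em invariants}, natural in $R$: the class of its symplectic form in $H^2(X^\reg,R)$, and an $R$-point of $\mathfrak h_x/W'_x$ for each such $x$. The first-order case of the next lemma is essentially \cite[Proposition 1.11]{Na1}.

\begin{lemma}\label{lem:torelli}
Let $A_R,A'_R$ be Poisson deformations of $A$ with the same invariants. Every isomorphism between their reductions modulo a proper ideal $I\subset R$ lifts to an isomorphism $A_R\cong A'_R$.
\end{lemma}
\begin{proof}
We first show that a first-order deformation $A_\epsilon$ with the invariants of the trivial one is trivial. It is analytically trivial at each point of $U$, so its class in the coherent sheaf $\mathcal Ext^1(\Omega^1_X,\cO_X)$ vanishes on $U$. As a flat deformation it is therefore trivial on the members $U_a$ of an affine cover of $U$. Write the gluing maps as $1+\epsilon\xi_{ab}$ and the symplectic form as $\omega+\epsilon\eta_a$.

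Since $U$ has quotient singularities, the forms $\iota_{\xi_{ab}}\omega$ and $\eta_a$ extend to the resolution. They define a class $c\in\mathbb H^2(\tilde U,\Omega^{\geq1})$. Its image $\bar c\in H^2(\tilde U,\C)$ vanishes on $X^\reg$ by hypothesis, so it is a combination of exceptional divisors. Over $U_a$ it is represented by the holomorphic form $\eta_a$, so it vanishes on all exceptional curves. Hence $\bar c=0$.

Now $H^1(\tilde U,\cO)=H^1(U,\cO)=0$, because $X$ is affine and Cohen--Macaulay and $X\smallsetminus U$ has codimension at least $4$. It follows that $c=0$. The restriction of $c$ classifies the induced Poisson deformation of $X^\reg$ \cite[Propositions 8 and 9]{Na0}, which is thus trivial. By normality its ring of functions is $A_\epsilon$, so $A_\epsilon$ is trivial.

In general we may assume that $I=\C\epsilon$ is one-dimensional. Use the given isomorphism to form the fibre product of $A_R$ and $A_R'$ over their common reduction. It is a Poisson deformation over
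\[
R\times_{R/I}R\cong R\times_\C\C[\epsilon],
\]
and so has the form $A_R\times_AA_\epsilon$. The first-order invariants of $A_\epsilon$ are the differences of those of $A_R'$ and $A_R$. So $A_\epsilon$ is trivial, and the projection of the fibre product to $A_R$ has a Poisson section. Composing it with the projection to $A_R'$ gives the required lift.
\end{proof}

\begin{prop}\label{prop:symmetry}
The action of $G$ on $B$ lifts to an action on $\hat A$ by Poisson automorphisms that are the identity on $A$. Any two lifts are conjugate by an automorphism that extends to $\hat\cY$ and is the identity on $Y$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:period} for $M=\tilde U$, the invariants of $\hat A$ are
\begin{equation}\label{eq:invariants}
[\omega]+\kappa\sum t_i\,c_1(L_i)|_{X^\reg}\qquad\text{and}\qquad\kappa\sum t_i\,r_x(L_i)\bmod W'_x .
\end{equation}
By \eqref{eq:action} they are unchanged by pull-back along $w\colon B\to B$ for $w\in G$. Applying Lemma \ref{lem:torelli} modulo successive powers of $\fm$, we find that $w$ lifts to a Poisson automorphism of $\hat A$ that is the identity on $A$.

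The group of all such lifts is an extension of $G$ by the group $\mathsf G_1$ of $\C[[t]]$-linear Poisson automorphisms that are trivial modulo $\fm$. The group $\mathsf G_1$ is complete for its congruence filtration, whose successive quotients are complex vector spaces. As $G$ is finite, $H^1$ and $H^2$ of $G$ with coefficients in these quotients vanish. So the extension splits, and any two splittings are conjugate under $\mathsf G_1$.

It remains to lift $\mathsf G_1$ to $\hat\cY$. Its elements are exponentials of Poisson derivations. A local analytic Poisson vector field on $X$ lifts to the functorial resolution, where contraction with $\omega$ gives a closed holomorphic $1$-form. This form is exact near each fibre, since the singularities are rational. So the vector field is locally Hamiltonian.

By induction on $j$, every $\C[[t]]$-linear Poisson derivation of $\hat A/\fm^j\hat A$ is then analytically locally Hamiltonian. It therefore defines a rational derivation of $\cO_{\mathfrak Y}/\fm^j$ that is holomorphic, hence regular. Exponentiating and algebraising completes the proof.
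\end{proof}

Fix such an action, and put $\hat\cX=\Spec\hat A^G$. Averaging gives a linear section $A\to\hat A^G$, which identifies $\hat A$ equivariantly with $A[[t]]$ as a $\C[[t]]$-module. It follows that $\hat\cX$ is flat over $B/G$ with special fibre $X$, and that $\Spec\hat A=\hat\cX\times_{B/G}B$. We call $\hat\cF=(\hat\cY\to\hat\cX)$ the {\em formal family}. Up to an isomorphism that is the identity on special fibres, it depends only on $\pi$ and $N$.

\subsection{Grothendieck--Springer Families}

\begin{definition}\label{def:GS}
A {\em Grothendieck--Springer family} is a commutative square \eqref{eq:square}, of schemes of finite type or of complex spaces, with the following properties.
\begin{enumerate}
\item[(a)] The map $\theta_X$ is flat along its fibre over $0$.
\item[(b)] Near each point of its fibre over $0$, the map $\theta_Y$ is analytically the projection from the product of a normal space with a ball in $B$.
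\item[(c)] The map $\cY\to\cX\times_{B/G}B$ is projective, and is an isomorphism over the complement of a finite union $\mathcal D$ of linear hyperplanes in $B$.
\end{enumerate}
Its {\em special fibre} is the induced map between the fibres over $0$.

A {\em model} of $\hat\cF$ is a Grothendieck--Springer family $\cF_1$ of finite type, together with a morphism $\hat\cF\to\cF_1$ and a smooth morphism $p\colon X_1\to X$. We require that the special fibre $Y_1\to X_1$ of $\cF_1$ be the base change of $\pi$ along $p$, and that the map $e$ induced by $\hat\cF\to\cF_1$ on special fibres be a section of $p$.
\end{definition}

We use Popescu's theorem in two forms (\cite{Po}; \cite[Tags 07GC and 0AH5]{St}). First, a regular homomorphism of noetherian rings is a filtered colimit of smooth ones. Second, let $I$ be an ideal in an excellent ring $C$, and consider a finite system of polynomial equations over $C$. Then any solution in the $I$-adic completion is congruent, modulo any given power of $I$, to a solution in an \'etale $C$-algebra $C'$ with $C'/IC'=C/I$.

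\begin{prop}\label{prop:alg}
\mbox{}
\begin{enumerate}
\item The formal family is a filtered inverse limit of models $\cF_\lambda$, with affine transition maps compatible with the morphisms $p_\lambda$.
\item There is a Grothendieck--Springer family $\cF=(\cY\to\cX)$ of finite type with special fibre $\pi$, which agrees with $\hat\cF$ modulo $\fm^2$, and which has a morphism to some $\cF_\lambda$ restricting to $e_\lambda$ on special fibres. We may arrange that \textup{(a)} and \textup{(b)} hold at all points and that $\cY$ is irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\fn\subset\C[B/G]$ be the ideal of $0$. Let $C=\C[B/G][x_1,\dots,x_m]$, and let $\hat C$ be its $\fn$-adic completion. The map $C\to\hat C$ is regular, and $\hat C$ is excellent \cite{V}. Invariant lifts of generators of $A$ give closed embeddings $\hat\cX\subset\Spec\hat C$ and $X\subset\mathbb A^m$. Embed $\hat\cY$ in $\mathbb P^r\times\hat\cX\times_{B/G}B$. We record flatness and local triviality by finitely many data.

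For flatness, choose equations $f_j$ for $\hat\cX$, and for $\hat\cY$ in each standard chart. Their reductions $\bar f_j$ are equations for $X$ and $Y$. Choose finitely many generators for the relations among the $\bar f_j$. By flatness these lift to relations among the $f_j$, and we fix such lifts.

For local triviality, cover $Y$ by finitely many affine open subsets of $\hat\cY$ whose completions are trivial deformations of their special fibres. Each completion retracts onto its special fibre. The coordinates of such a retraction solve the equations of that special fibre, so the approximation theorem applies. We obtain \'etale morphisms $\mathcal V\to\hat\cY$ whose images cover $Y$, and morphisms $r\colon\mathcal V\to Y$ that agree with them on special fibres.

Write $\hat C=\varinjlim C_\lambda$ with $C_\lambda$ smooth over $C$. All the data just chosen are finitely presented, so they descend to $C_\lambda$ for large $\lambda$. This defines $\cF_\lambda$. Enlarging $\lambda$, we may assume the following:
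\begin{itemize}
\item property (c) holds, with $\mathcal D$ as in Proposition \ref{prop:disc};
\item the equations $f_j$ reduce to the $\bar f_j$, so that the special fibre is the base change of $\pi$ along the smooth map $\Spec(C_\lambda/\fn C_\lambda)\to\mathbb A^m$;
\item the maps $\mathcal V_\lambda\to\cY_\lambda$ are \'etale and cover $Y_\lambda$, and on special fibres $r$ agrees with the projection $Y_\lambda\to Y$.
\end{itemize}

The chosen relations among the $\bar f_j$ still generate after the flat base change to $C_\lambda/\fn C_\lambda$, and they lift. By the local criterion for flatness, $\cX_\lambda\to B/G$ and $\cY_\lambda\to B$ are flat along their special fibres. The fibrewise criterion then shows that $(r,\theta_Y)\colon\mathcal V_\lambda\to Y\times B$ is smooth along the special fibre. This gives (b), and proves (1).

For (2), approximate $C_\lambda\to\hat C$ modulo $\fn^2$ by a homomorphism $C_\lambda\to C'$, where $C'$ is \'etale over $C$ and $C'/\fn C'=C/\fn C$. Let $\cF$ be the base change of $\cF_\lambda$ to $C'$. It has special fibre $\pi$ and inherits all the data above, so the same argument gives (a), (b) and (c).

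Flatness of $\theta_X$ and smoothness of $(r,\theta_Y)$ are Zariski open conditions, and $\tilde\pi$ is proper. So (a) and (b) hold everywhere after we shrink $\cX$ around $X$. Then $\cY$ is normal. Finally, remove from $\cX$ the images of the components of $\cY$ that do not meet $Y$.
\end{proof}

\section{Symplectic Springer Theory}

\subsection{Sheaves on a Grothendieck--Springer Family}\label{sec:sheaves}
In this subsection we fix an arbitrary Grothendieck--Springer family. We denote its special fibre, which need not be symplectic, by $\pi\colon Y\to X$.

Let $B^\circ\subset B$ be the set of points with trivial stabiliser whose orbits avoid $\mathcal D$. A {\em sector} is a nonempty open convex cone $\sigma\subset B^\circ$ disjoint from its other $G$-translates. The sectors cover the connected set $B^\circ$. Put
\[
\cY_\sigma=\theta_Y^{-1}(\sigma),\qquad\cX_\sigma=\theta_X^{-1}(q(\sigma)),
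\]
and write $j_\sigma$ for either open inclusion. By (c), $\tilde\pi$ maps $\cY_\sigma$ isomorphically onto $\cX_\sigma$. Define categories of germs
\[
\mathcal C=\varinjlim D(\mathcal U),\qquad\mathcal C_\sigma=\varinjlim D(\mathcal U\cap\cY_\sigma),
\]
where $\mathcal U$ runs over the analytic neighbourhoods of $Y$ in $\cY$.

\begin{lemma}\label{lem:germs}
The restriction functors $D(Y)\leftarrow\mathcal C\to\mathcal C_\sigma$ are equivalences. For $\tilde K\in\mathcal C$, the map $\tilde K\to j_{\sigma*}j_\sigma^*\tilde K$ is an isomorphism along $Y$.
\end{lemma}
\begin{proof}
By (b), $Y$ is covered by charts $V\times\Delta$, with $V\subset Y$ open and $\Delta$ a ball about $0$. In such a chart $\cY_\sigma$ is $V\times(\Delta\cap\sigma)$. Both $\Delta$ and $\Delta\cap\sigma$ are convex. So objects of $\mathcal C$ and of $\mathcal C_\sigma$ are locally pulled back from $V$, and the last assertion follows.

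For $\tilde K,\tilde L\in\mathcal C$ with restrictions $K,L$, the complex $R\mathcal Hom(\tilde K,\tilde L)$ is locally the pull-back of $R\mathcal Hom(K,L)$. Hence both it and its image under $j_{\sigma*}j_\sigma^*$ restrict on $Y$ to $R\mathcal Hom(K,L)$. Hypercohomology on a closed subset of a paracompact space is the colimit of hypercohomology on its neighbourhoods. So both functors are fully faithful.

The target categories are generated under cones by sheaves. A sheaf in either of them extends over each chart by pull-back from $V$. By full faithfulness over open subsets of $Y$, these extensions are canonically isomorphic as germs on overlaps. Using a locally finite cover, they glue on a neighbourhood of $Y$.
\end{proof}

Let $E_\sigma\colon D(Y)\to\mathcal C_\sigma$ be the resulting equivalence. Since $\tilde\pi$ is proper, preimages of neighbourhoods of $X$ are cofinal among the $\mathcal U$. So $\mathcal C_\sigma$ is also a category of germs of complexes on $\cX_\sigma$. On it we have the {\em nearby cycles} functor $\Psi_\sigma=i^*j_{\sigma*}$, with values in complexes on $X$. Lemma \ref{lem:germs} and proper base change give an isomorphism
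\[
\alpha_\sigma\colon\pi_*\xrightarrow{\ \sim\ }\Psi_\sigma E_\sigma .
\]

Now $\cX_{w\sigma}=\cX_\sigma$ for $w\in G$, so $\mathcal C_{w\sigma}=\mathcal C_\sigma$ and $\Psi_{w\sigma}=\Psi_\sigma$. We may therefore define
\begin{equation}\label{eq:Tw}
T_w=E_{w\sigma}^{-1}E_\sigma,\qquad\beta_w=\alpha_{w\sigma}^{-1}\alpha_\sigma\colon\pi_*\xrightarrow{\ \sim\ }\pi_*T_w .
\end{equation}
By an isomorphism of such pairs we mean an isomorphism of functors compatible with the maps $\beta$.

\begin{prop}\label{prop:pairs}
The isomorphism class of $(T_w,\beta_w)$ is independent of $\sigma$, and $(T_vT_w,\beta_v\beta_w)\cong(T_{vw},\beta_{vw})$.
\end{prop}
\begin{proof}
If $\sigma'\subset\sigma$, then restriction $\mathcal C_\sigma\to\mathcal C_{\sigma'}$ carries $E_\sigma,E_{w\sigma},\alpha_\sigma,\alpha_{w\sigma}$ to their counterparts for $\sigma'$. So $\sigma$ and $\sigma'$ give isomorphic pairs. Any two sectors are joined by a chain of inclusions, which proves the first claim. For the second, compute $T_w$ and $T_{vw}$ with the sector $\sigma$, and $T_v$ with $w\sigma$.
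\end{proof}

\begin{lemma}\label{lem:functorial}
Let $g\colon\cF_1\to\cF_2$ be a morphism of Grothendieck--Springer families over an equivariant linear inclusion $B_1\subset B_2$ with $B_1\cap B_2^\circ\neq\emptyset$. Suppose that near $Y_1$ it maps strata of $\cY_1$ into strata of $\cY_2$. Then $g^*T_w\cong T_wg^*$, compatibly with $\beta_w$ and the base change map $g^*\pi_{2*}\to\pi_{1*}g^*$.

The hypothesis on strata holds if there is a smooth map $Y_2\to Y_0$ whose composite with $Y_1\to Y_2$ is smooth.
\end{lemma}
\begin{proof}
Choose sectors $\sigma_1\subset\sigma_2$. By hypothesis $g^*$ is defined on all the categories of germs. It commutes with the restriction functors and adjunction maps used in \eqref{eq:Tw}, which proves the first claim.

For the second, use a chart to extend $Y_2\to Y_0$ locally to a smooth map $r\colon\cY_2\to Y_0$. By the fibrewise criterion, $(rg,\theta_Y)\colon\cY_1\to Y_0\times B_1$ is smooth along $Y_1$. So both stratifications are pulled back from $Y_0$.
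\end{proof}

We have $E_\sigma k_Y=k_{\cX_\sigma}$ and $E_\sigma\IC_Y=\IC_{\cX_\sigma}[-d]$, and the right-hand sides do not change when $\sigma$ is replaced by $w\sigma$. So for $K=k_Y$ or $K=\IC_Y$ we get $T_wK\cong K$, and $\beta_w$ becomes an automorphism
\begin{equation}\label{eq:rho}
\rho(w)=\alpha_{w\sigma}^{-1}\alpha_\sigma\quad\text{of}\quad\pi_*K .
\end{equation}
The proof of Proposition \ref{prop:pairs} shows that $\rho$ is independent of $\sigma$ and is a homomorphism. For $K=k_Y$, the map $\alpha_\sigma$ is induced by restriction to an open subset. Hence $\rho(w)$ is a ring automorphism, and it is compatible with change of coefficients.

\subsection{The Canonical Action}\label{sec:canonical}
We return to a crepant partial resolution $\pi$ of a symplectic variety. If $X$ is affine, define $(T_w,\beta_w)$ using the family $\cF$ of Proposition \ref{prop:alg}(2). In general, define it by transport from $Y^\sharp\to X^\sharp$.

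\begin{prop}\label{prop:canonical}
The isomorphism class of $(T_w,\beta_w)$ is independent of all choices. If $X$ is affine, it is also given by $e^*T_wp^*$ for any model of $\hat\cF$.
\end{prop}
\begin{proof}
Let $X$ be affine. For a model $\cF_1$, write $T_w[\cF_1]=e^*T_wp^*$. By base change this functor comes with an isomorphism $\pi_*\to\pi_*T_w[\cF_1]$, and all the identifications below respect these isomorphisms.

Suppose that $u\colon X'\to X$ is a smooth morphism of affine symplectic varieties and $Y'=Y\times_XX'$. Suppose also that $u$ extends to a morphism $\hat\cF'\to\hat\cF$ of formal families, over an equivariant inclusion $B'\subset B$ whose image meets $B^\circ$. Since $\cF_1$ has finite type, the composite $\hat\cF'\to\cF_1$ factors for large $\lambda$ through a morphism $g\colon\cF'_\lambda\to\cF_1$. On special fibres we have $ge'_\lambda=eu$, and $pg=up'_\lambda$ for large $\lambda$. Lemma \ref{lem:functorial} applies with $Y_0=Y$, and gives
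\begin{equation}\label{eq:compare}
T_w[\cF'_\lambda]\,u^*=(e'_\lambda)^*T_w\,g^*p^*\cong(e'_\lambda)^*g^*T_w\,p^*=u^*\,T_w[\cF_1].
\end{equation}

Taking $\hat\cF'=\hat\cF$ shows that all models give the same pair. Lemma \ref{lem:functorial} for $\cF\to\cF_\lambda$ shows that it is the pair defined by $\cF$.

Next, any two choices of $N$ lie in a third. For $N'\subset N$, the formal family of $N'$ is obtained by restricting that of $N$. The subspace $B'$ meets $B^\circ$, because it is a faithful representation containing an ample class. So \eqref{eq:compare} gives independence of $N$.

Now take $X'=X^\sharp\subset X\times Z$. Pulling back the cocycle $(h_{ab})$ shows that the twistor deformation of $Y^\sharp$ is open in $\mathfrak Y\times Z$, and that its formal affinisation is open in $\operatorname{Spf}\hat A\times Z$. Letting $G$ act on the first factor, we get a morphism $\hat\cF^\sharp\to\hat\cF$. By \eqref{eq:compare}, the definitions through $X$ and through $X^\sharp$ agree.

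Finally let $X$ be arbitrary. The fibre product over $X$ of two choices of $X^\sharp$ is obtained from each of them by the construction of Lemma \ref{lem:Jouanolou}. So the two choices give the same pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $X$ is affine.

(1) Let $K\in\Perv(Y)$, with extension $\tilde K\in\mathcal C$. Pull the family back to a line $B_1\subset B$ through $0$ that is not contained in $\mathcal D$. By local triviality, $K$ is the usual one-parameter nearby cycles complex of the restriction of $\tilde K$. Nearby cycles commute with proper direct image, and depend only on the family over the punctured line. There $\cY\to\cX\times_{B/G}B$ is an isomorphism. Since nearby cycles preserve perversity \cite[\S10.3]{KS}, $\pi_*K$ is perverse. With Lemma \ref{lem:product}, this gives the exact functor.

Let $S$ be a leaf of $Y$. The perverse sheaf $\pi_*\IC_{\bar S}$ has nonzero cohomology in degree $-\dim S$, so its support has dimension at least $\dim S$. Thus $\bar S\to\pi(\bar S)$ is generically finite. It follows that $\pi_*$ kills no simple object, and an exact functor with this property is faithful. Semisimplicity in characteristic zero is the decomposition theorem.

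(2) A complex $K$ is perverse if and only if $E_\sigma K[d]$ is, so $T_w$ preserves $\Perv(Y)$. Since $\pi_*$ is faithful on this category, the restricted pairs $(T_w,\beta_w)$ have no nontrivial automorphisms. The isomorphisms of Proposition \ref{prop:pairs} are therefore unique there, and hence associative. This is the required action.

If $\End(K)=k$, choose an isomorphism $T_wK\cong K$ for each $w$ in the stabiliser of $K$. Composing with $\beta_w$ gives automorphisms of $\pi_*K$ that multiply up to a $k^\times$-valued $2$-cocycle.

(3) The actions are given by \eqref{eq:rho}. The automorphisms of $k_Y$ and $\IC_Y$ are scalars. So the isomorphism $T_wK\cong K$ used in \eqref{eq:rho} is characterised by the condition that $\rho(w)$ be the identity over $X^\reg$. Hence $\rho$ is canonical, by Proposition \ref{prop:canonical}. The adjunction is formal.

(4) Choose $N\subset\mathsf P$ containing ample classes for both $Y$ and $Y'$. The two algebras $\hat A$ have the same invariants \eqref{eq:invariants}, so they are isomorphic by Lemma \ref{lem:torelli}. Use the same action of $W$ on both, and carry out the proof of Proposition \ref{prop:alg} for $Y$ and $Y'$ at once. This gives two families with the same $\cX$, and hence the same categories $\mathcal C_\sigma$.

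The equivalence $(E'_\sigma)^{-1}E_\sigma$, together with $(\alpha'_\sigma)^{-1}\alpha_\sigma$, is independent of $\sigma$ as in Proposition \ref{prop:pairs}. Comparing $\sigma$ with $w\sigma$ shows that it intertwines the pairs $(T_w,\beta_w)$. It carries $k_Y$ to $k_{Y'}$ and $\IC_Y$ to $\IC_{Y'}$.

(5) For a conical symplectic resolution take $N=\Pic(Y)_\Q=H^2(Y,\Q)$. Formal Poisson deformations of $Y$ are determined by their periods \cite{KV}. So, after rescaling $B$, Lemma \ref{lem:period} identifies $\mathfrak Y$ with the completion of the universal deformation used in \cite{MN}.

By Proposition \ref{prop:symmetry}, the map from $B$ to the deformation base of $X$ is invariant under our action of $W$. It has degree $|W|$ by \cite{Na2}, so our action on $B$ is the Galois action. The family of \cite{MN} satisfies (c) by \cite{Na3}, and so it is a model with $p=\mathrm{id}$. By Proposition \ref{prop:canonical} it computes $\rho$. The action in \cite{MN} is defined by restriction from $\HC$. The proof of Theorem \ref{thm:B}(2) below applies to their family and identifies that action with $\rho$.
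\end{proof}

\subsection{The Harish-Chandra Sheaf and Nearby Cycles}\label{sec:HC}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the family of Proposition \ref{prop:alg}(2), and let $\cX^\circ\subset\cX$ be the preimage of $B^\circ/G$.

(1) Over $\cX^\circ$, the map $\tilde\pi$ is an \'etale Galois cover with group $G$ and irreducible total space. So $\HC|_{\cX^\circ}$ is the intersection complex of the regular local system, and its endomorphism ring is $k[G]$.

Condition (b) holds everywhere, so the nearby cycles argument in the proof of Theorem \ref{thm:A}(1) applies at any $b\in B$. It shows that the direct image of $\IC_{\cY_b}$ on $\cX_{q(b)}$ is perverse. The restriction of $\HC[-d]$ to a fibre of $\theta_X$ is a finite sum of such direct images. Hence the support of $\mathcal H^j(\HC)$ meets each fibre in dimension at most $-j-d$.

The complement of $B^\circ/G$ has dimension at most $d-1$. So this support meets $\cX\smallsetminus\cX^\circ$ in dimension less than $-j$. Since $\HC$ is Verdier self-dual, it is the intermediate extension of its restriction to $\cX^\circ$. This proves (1).

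(2) Base change and (b) give $i^*\HC[-d]\cong\Spr$. Let $a(w)\in\End(\HC)$ extend the deck transformation $w$. Over $\cX_\sigma$, the complex $\HC$ is a sum of copies of $\IC_{\cX_\sigma}$ indexed by the sheets $\cY_{v\sigma}$, $v\in G$. The projections to these summands satisfy $\mathrm{pr}_{w\sigma}\circ a(w)=\mathrm{pr}_\sigma$.

The map $\alpha_\sigma$ is obtained by restricting to $X$ the map $\HC\to j_{\sigma*}\IC_{\cX_\sigma}$ adjoint to $\mathrm{pr}_\sigma$. Therefore $\alpha_{w\sigma}\circ i^*a(w)=\alpha_\sigma$, which says that $i^*a(w)=\rho(w)$.

(3) The nearby cycles sheaf in the direction $\sigma$ is $\mathcal P_\sigma=\Psi_\sigma\IC_{\cX_\sigma}[-d]$, and $\alpha_\sigma$ identifies it with $\Spr$. For $\sigma'\subset\sigma$, the restriction $\mathcal P_\sigma\to\mathcal P_{\sigma'}$ is $\alpha_{\sigma'}\alpha_\sigma^{-1}$. Parallel transport is a composite of such maps and their inverses.

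Consider a loop in $B^\circ/G$ whose lift runs from $w\sigma$ to $\sigma$. It acts on $\mathcal P_{w\sigma}=\mathcal P_\sigma$ by $\alpha_\sigma\alpha_{w\sigma}^{-1}$. Under $\alpha_\sigma$ this corresponds to $\rho(w)$.
\end{proof}

\subsection{Faithfulness}\label{sec:faithful}
Let $x$ lie on a codimension two leaf.

\begin{lemma}\label{lem:H2}
In $H^2(\pi^{-1}(x),\Q)$ we have $\rho(w)\,c_1(L)=c_1(wL)$ for all $L\in\Pic(Y)_\Q$ and $w\in W_Y$.
\end{lemma}
\begin{proof}
We may assume that $X$ is affine and that $L\in N$. By Lemma \ref{lem:product}, near $x$ the map $\pi$ is the product of a partial resolution $S'\to S$ of a Kleinian singularity with a ball. Extend the coordinates $z$ on the ball to holomorphic functions on $\cX$ near $x$.

The equations $z=0$ cut out an analytic Grothendieck--Springer family $\cY'\to\cX'$ with special fibre $S'\to S$. Indeed, $z$ is a regular sequence on $X$, which gives (a). In a chart for $\cY$ we may use $z$ as coordinates on the ball factor. This gives (b), and shows that the inclusion $\cY'\subset\cY$ maps strata into strata. By Lemma \ref{lem:functorial} we may compute $\rho$ in this family of surfaces.

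Extend $\omega|_S$ to a generator $\Omega'$ of the relative dualising sheaf of $\cX'\to B/G$. Over a small ball about $x$, and for small $b\in B$, the family $\cY'$ is topologically trivial by Thom's isotopy lemma. Its fibres have Kleinian singularities, so $\Omega'$ has a period
\[
\phi(b)\in H^2(\cY'_b,\C)=H^2(\pi^{-1}(x),\C).
\]
It can be computed on the simultaneous minimal resolution, which exists by (b). In particular $\phi$ is holomorphic.

For $b\in\sigma$, the stalk of $\alpha_\sigma$ at $x$ is the identification of $H^2(\pi^{-1}(x))$ with the cohomology of $\cY'_b=\cX'_{q(b)}$. Since $\Omega'$ is defined on $\cX'$, we get $\alpha_\sigma\phi(b)=\alpha_{w\sigma}\phi(wb)$. Thus $\rho(w)\circ\phi=\phi\circ w$.

Modulo $\fm^2$, the resolved family is a slice of the twistor deformation of $\tilde U$. The forms $\Omega'$ and $\Omega$ differ there by $\sum t_i\eta_i$, where the $\eta_i$ are holomorphic $2$-forms, and these have zero integral on every exceptional curve. So Lemma \ref{lem:period} gives $d\phi_0(L)=\kappa\,c_1(L)$. Differentiating $\rho(w)\circ\phi=\phi\circ w$ at $0$ finishes the proof.
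\end{proof}

Recall Minkowski's lemma: an automorphism of finite order of a lattice is trivial if it is trivial modulo an odd prime, and has square $1$ if it is trivial modulo $2$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) If $w\neq1$, then $wL-L$ is a nonzero element of $\mathsf E$ for some $L\in\Pic(Y)_\Q$. So it restricts nontrivially over some $x$ in a codimension two leaf. By Lemma \ref{lem:H2}, $w$ acts nontrivially on the lattice $H^2(\pi^{-1}(x),\Z)$. By Minkowski's lemma it acts nontrivially on $H^2(\pi^{-1}(x),k)$ when $\chr k\ne2$. In characteristic zero, $\IC_Y$ is the shifted constant sheaf over $U$, where $Y$ has quotient singularities. The claim for $\Spr$ follows.

(2) Now $Y$ is smooth over $U$. On a slice $S$ at $x$, both complexes restrict, up to shift, to the direct image of the constant sheaf on the minimal resolution $\tilde S$. For $k$ a field or $\Z$, the endomorphism ring of this direct image is
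\[
H_4^{BM}(\tilde S\times_S\tilde S,k)=k\cdot1\oplus(Q_x\otimes Q_x\otimes k),
\]
with basis the diagonal and the products of exceptional curves (cf.\ \cite[\S8.6]{CG}). Over $\Z$ we therefore have $\rho(w)=1+\gamma_w$, with
\[
\gamma_w\in Q_x\otimes Q_x=\Hom(P_x,Q_x).
\]

In particular, $\rho(w)$ acts trivially on $P_x/Q_x$. It is an isometry, since it acts on the ring $H^*_c(\tilde S,\Z)$ and fixes the class of a point. An isometry of an $ADE$ root lattice that is trivial on $P_x/Q_x$ lies in the Weyl group. By Lemma \ref{lem:H2}, $\rho(w)$ agrees with $w_x$ on the restriction of an ample class, which is a regular vector. Hence $\gamma_w=w_x-1$.

It follows that, in characteristic $p\geq0$, the element $w$ acts trivially over the slice if and only if
\begin{equation}\label{eq:criterion}
(w_x-1)P_x\subset p\,Q_x .
\end{equation}
Suppose that this holds and $w_x\neq1$. Minkowski's lemma gives $p=2$ and $w_x^2=1$. Then $(1-w_x)/2$ is a nonzero orthogonal projection carrying $P_x$ into $Q_x$. The lattice $Q_x$ is indecomposable, so this projection is the identity. Thus $w_x=-1$ and $P_x=Q_x$, and the type is $E_8$.

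(3) For the $E_8$ surface, $w=-1$ satisfies \eqref{eq:criterion} with $p=2$. In this case the computation in (2) applies with $S=X$, so $w$ acts trivially on $\Spr$.
\end{proof}

\subsection{An Example and a Question}

\begin{example}
Let $X$ be the nilpotent cone of a semisimple group $H$. Let $P\subset H$ be a parabolic subgroup with Levi factor $L$. Write $\mathfrak u$ for the nilradical of $\operatorname{Lie}P$, and $\mathfrak z$ and $\mathcal N_L$ for the centre and the nilpotent cone of $\operatorname{Lie}L$.

The variety $Y=H\times_P(\mathcal N_L+\mathfrak u)$ is a crepant partial resolution of $X$, and $W_Y=N_H(L)/L$. The family $H\times_P(\mathfrak z+\mathcal N_L+\mathfrak u)\to\mathfrak z$ algebraises the twistor deformation. An $L$-equivariant perverse sheaf on $\mathcal N_L$ defines an object $K\in\Perv(Y)$, and $\pi_*K$ is its parabolic induction. Here Theorem \ref{thm:A}(1) and (2) give the exactness of induction and a twisted action of the stabiliser of $K$ in $N_H(L)/L$, as in \cite{Lu}.
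\end{example}

The map $k[W]\to\End(\Spr)$ need be neither injective nor surjective \cite{MN}, so the Springer sheaf alone does not in general recover $k[W]$ as its endomorphism ring. The integral ring structure may do better.

\begin{question}
For a symplectic resolution $\pi\colon Y\to X$, is $W$ the full group of ring automorphisms of $\pi_*\Z_Y$?
\end{question}

The proof of Theorem \ref{thm:C}(2) gives a positive answer for Kleinian singularities. We do not know the answer in higher dimensions.

\end{document}
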